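\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\tV}{\widetilde V}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ex}{\mathrm{exp}}
\newcommand{\pr}{\mathrm{pr}}
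\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Laplace transform with exact growth]{On the Laplace transform for holomorphic functions of exact growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace isomorphisms of D'Agnolo and of Kashiwara-Schapira deal with
holomorphic functions whose growth is prescribed up to an arbitrary
polynomial factor. We remove this factor. Using subanalytic chains, we
filter the complex of enhanced tempered holomorphic functions by the order
of growth, and we prove that the Laplace transform is an isomorphism at
each order, for every constructible sheaf. The order may be any Lipschitz
function on phase space. As an application, we get a Paley-Wiener theorem
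without loss for $L^p$ Dolbeault cohomology, with weights which need not be
convex or plurisubharmonic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V=\C^n$, let $V^*$ be its dual, and write $xy=\sum x_jy_j$.
Throughout, ``subanalytic'' and ``constructible'' are meant up to the
projective compactification. Extending the conic case of~\cite{KS97},
D'Agnolo~\cite[\S10]{DA14} obtained from the kernel $e^{-xy}dx$ an
isomorphism
\begin{equation}\label{eq:DA}
\RHom(F,\cO^{t,0}_V)\simeq\RHom(G[n],\cO^{t,g}_{V^*}).
\end{equation}
On an open set $U$, the complex $\cO^{t,g}_{V^*}$ consists of the Dolbeault
forms each derivative of which is bounded by
\begin{equation}\label{eq:temp}
C\bigl(1+|y|+\dist(y,\partial U)^{-1}\bigr)^Ne^{g(y)}
\quad\text{for some $C$ and some $N$.}
\end{equation}
To state the hypothesis, set $\tV=V\times\R$, $\tV^*=V^*\times\R$ and
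$J=V\times V^*\times\R$. Let $\pi$ be the projection along the last
variable $t$, and consider
\[
\tV\xleftarrow{\ p\ }J\xrightarrow{\ q\ }\tV^*,\qquad
p(x,y,t)=(x,t),\quad q(x,y,t)=(y,t-\Re xy).
\]
Tamarkin's Fourier transform~\cite{Ta08} of a constructible complex $K$ on
$\tV$ is $K^\wedge=Rq_!p^{-1}K$. The hypothesis for \eqref{eq:DA} amounts to
\begin{equation}\label{eq:hyp}
(\pi^{-1}F\otimes\C_{\{t\le0\}})^\wedge\simeq\pi^{-1}G\otimes\C_{\{t\le g\}},
\end{equation}
with $G$ conic and $g$ homogeneous of degree one. It was later removed by
Kashiwara-Schapira~\cite{KS16}, whose theorem gives
\begin{equation}\label{eq:KS}
\RHom(K,\cO^{\mathsf T}_V)\simeq\RHom(K^\wedge[n],\cO^{\mathsf T}_{V^*})
\end{equation}
for all $K$. Here $\cO^{\mathsf T}_V$ is the complex of enhanced tempered
holomorphic functions of~\cite{DK16}. We realize it, up to shift and the
sign of $t$, as the complex of forms in $d\bar x,dt$ on $\tV$ whose
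coefficients are $e^t$ times tempered smooth functions.

Neither \eqref{eq:DA} nor \eqref{eq:KS} says what becomes of the exponent
$N$ in \eqref{eq:temp}. Yet the classical theorems that they generalize
have exact forms. For instance, a distribution supported by a compact
convex set $A\subset\R^n$ has Fourier transform $O((1+|y|)^N)$ exactly when
its Laplace transform obeys the Paley-Wiener bound with the same $N$. We
will show that \eqref{eq:DA} and \eqref{eq:KS} have an exact form as well.

\medskip

Since the Laplace transform exchanges growth and oscillation, the order
must be a function $w$ on the phase space $V\times V^*$. The basic example is
\[
w_N(x,y)=N\log(1+|x|+|y|).
\]
Call a continuous subanalytic function $\phi\colon V\to\R$ a \emph{regular
weight} if there are a subanalytic Lipschitz map $\xi\colon V\to V^*$, its
\emph{slope}, and $L>0$ with
\begin{equation}\label{eq:reg}
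|\phi(x+h)-\phi(x)-\Re h\xi(x)|\le L(1+|h|^2)\qquad(x,h\in V).
\end{equation}
The slope is unique up to a bounded map. Subanalytic functions which are
Lipschitz, or have Lipschitz gradient, are regular. For $1\le p\le\infty$,
let $\cA_p(\rho)$ be the Dolbeault complex of the $(0,\bullet)$-forms $u$ on
the whole space with $u,\bar\partial u\in e^\rho L^p$.

\begin{theorem}\label{thm:main}
To every Lipschitz function $w\colon V\times V^*\to\R$ are attached bounded
complexes of subanalytic sheaves $\cO_V^{\le w}$ on $\tV$ and
$\cO_{V^*}^{\le w}$ on $\tV^*$, increasing with $w$, with the following
properties.
\begin{itemize}
\item[(i)] For every constructible complex $K$ on $\tV$, the Laplace
transform gives an isomorphism, functorial in $K$ and $w$,
\[
\RHom(K,\cO_V^{\le w})\simeq\RHom(K^\wedge[n],\cO_{V^*}^{\le w}).
\]
\item[(ii)] For every regular weight $\phi$ of slope $\xi$ one has,
functorially in $w$,
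\[
R\Gamma(\{t>\phi\};\cO_V^{\le w})\simeq\cA_\infty\bigl(\phi(x)+w(x,\xi(x))\bigr).
\]
\item[(iii)] One has $\varinjlim_N\cO_V^{\le w_N}\simeq\cO_V^{\mathsf T}$.
In this limit, {\rm(i)} becomes multiplication by the kernel $e^{-xy}dx$,
and {\rm(ii)} becomes the usual description by $\phi$-tempered forms.
\end{itemize}
Statements {\rm(ii)} and {\rm(iii)} also hold on $V^*$.
\end{theorem}

Thus \eqref{eq:DA} and \eqref{eq:KS}, as isomorphisms of complexes of
vector spaces, are limits of isomorphisms which hold for each $N$
separately. Our proof uses neither of them. The following consequence
mentions only classical spaces.

\begin{corollary}\label{cor:Leg}
Let $\phi\colon V\to\R$ be subanalytic and $C^2$. Assume that its real
Hessian is bounded, has bounded inverse, and has $d$ negative eigenvalues.
Set $\xi=2\partial\phi$, and define the Legendre transform $\psi$ by
$\psi(\xi(x))=\phi(x)-\Re x\xi(x)$. Then, for all $1\le p\le\infty$, all
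Lipschitz $v\colon V\to\R$ and all $k$,
\[
H^k\cA_p(\phi+v)\simeq H^{k+n-d}\cA_p(\psi+v\circ\xi^{-1}).
\]
\end{corollary}

Nothing is assumed on the Levi form. For example, it changes sign for
$\phi=\Re x^2+\varepsilon\Re x^4/(1+|x|^2)$ on $\C$, with $\varepsilon>0$ small.

For general $K$, the complex $\RHom(K,\cO_V^{\le w})$ is defined by bounds
on cochains and not by pointwise bounds. Some such device is needed. With
pointwise bounds, a loss appears as soon as one allows the weight
$|y|^{2+\varepsilon}$, or the order $|x|^{1+\varepsilon}$
(Proposition~\ref{pro:sharp}).

\medskip

Let us mention other related work. The isomorphism \eqref{eq:KS} is applied
to convex weights in~\cite{KS16,Du18}, always with tempered growth.
H\"ormander~\cite{Ho97} studied the Laplace transform of entire functions
with concave-convex plurisubharmonic weights, and Sj\"ostrand's
theory~\cite{Sj82} treats $H^0$ for strictly plurisubharmonic weights.
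Guillermou-Schapira~\cite{GS16} filter tempered holomorphic functions by
powers of the distance to the boundary; we do not compare their filtration
with ours. Orders on phase space come from Feichtinger's modulation spaces
(see~\cite{Gr01}). Our cochains are close in spirit to the rapid decay
homology of Bloch-Esnault~\cite{BE04}. We also borrow the deformation to
good contours from~\cite{Sj82}, Weil's proof of the de Rham
theorem~\cite{We52}, and de Rham's regularization~\cite{dR55}.

\medskip

The paper is organized as follows.

Section~\ref{se:chains} collects what we need on subanalytic sheaves and chains.

Section~\ref{se:exact} attaches to a family of weights a complex of
cochains of order $w$.

Section~\ref{se:Lap} proves the Laplace isomorphism for these complexes.
This is the main analytic step.

Section~\ref{se:temp} identifies their limit over the polynomial orders
with a complex of tempered forms.

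Section~\ref{se:main} defines $\cO_V^{\le w}$ and proves Theorem~\ref{thm:main}.

Section~\ref{se:PW} gives the applications, and Appendix~\ref{se:sharp} the
counterexamples.

\section{Subanalytic chains}\label{se:chains}

We fix here some notation and recall standard facts. For subanalytic
geometry we refer to~\cite{vdD98,DM96}.

\medskip

For a real vector space $M$, let $M_\sa$ be the site of open subanalytic
subsets with finite coverings. A presheaf which vanishes on $\emptyset$ and
has short exact Mayer-Vietoris sequences is a sheaf without higher
cohomology on any open set~\cite[Ch.~2]{GS16}. We call it acyclic. If
$f\colon M\times\R^k\to M$ is the projection, $K$ is constructible and
$\mathcal S\in D^b(M_\sa)$, then (see~\cite[\S3.3]{DK16})
\begin{equation}\label{eq:adj}
\RHom(K,f^{-1}\mathcal S)\simeq\RHom(Rf_!K[k],\mathcal S).
\end{equation}

Write $\langle z\rangle=1+|z|$. For $X\subset M$ open subanalytic, set
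\[
\delta_X(z)=\min\bigl(\dist(z,M\setminus X),\langle z\rangle^{-1}\bigr).
\]
By \L ojasiewicz's inequality, each continuous subanalytic function on $X$
is bounded by some $C\delta_X^{-N}$.

For $\mu$ in the integer lattice of $\R^k$, or in a translate of it, we use
the cubes $Q_\mu=\mu+[0,1)^k$ and $B_\mu=\mu+(-1,2)^k$. We fix a partition
of unity $\chi_\mu=\chi(\cdot-\mu)$ with $\chi\in C_0^\infty(B_0)$.

Call an open subanalytic subset of $M\times\R$ a \emph{band} if its
nonempty fibers over $M$ are intervals. Bands are stable under intersection.

\begin{lemma}\label{lem:band}
Every open subanalytic $Y\subset M\times\R$ is a finite union of bands.
A band has a continuous subanalytic section over its projection.
\end{lemma}

\begin{proof}
Take a cylindrical cell decomposition of $Y$. A cell $D$ has connected
fibers and a continuous subanalytic section $\gamma$ over its projection,
which is locally closed. By Tietze's theorem, $\gamma$ extends to a section
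of $Y$ over an open subanalytic set $W$. The union, for $z\in W$, of the
component of $\gamma(z)$ in $Y_z$ is a band containing $D$. If $Y$ is a
band, glue these finitely many sections by a continuous subanalytic
partition of unity.
\end{proof}

Let $C_k(X)$ be the group of subanalytic $k$-chains in $X$
(see~\cite{Ha75}, \cite[\S9.2]{KS90}, and~\cite[\S3]{HLTV} for a detailed
semialgebraic account). Its elements are the currents which are finite sums
of oriented connected subanalytic $C^1$ submanifolds of dimension $k$,
relatively compact in $X$. Chains have boundaries, products, and direct
images by continuous subanalytic maps, with the usual rules. We write $|T|$
for the support of $T$, and $T|A$ for its restriction to a subanalytic set
$A$. Restriction is additive in $T$ and in $A$.

\begin{definition}
A set of chains is \emph{tame} if its elements are sums of a bounded number
of submanifolds as above, all taken from one subanalytic family of sets.
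\end{definition}

By cell decomposition with parameters, tameness is preserved by boundaries,
by products, by restriction to the members of a subanalytic family of sets,
and by direct image under the continuous members of a subanalytic family of
maps. By uniform finiteness and Crofton's formula, the $k$-chains of a tame
set have mass at most $C(\diam|T|)^k$.

A \emph{cochain} is an additive map on $C_k(X)$. Multiple complexes are
replaced by their total complexes, with the usual signs.

\section{Exact growth}\label{se:exact}

We introduce here the complexes from which $\cO_V^{\le w}$ will be built.

\medskip

A \emph{family of weights} on $V$, parametrized by $M$, is a function
\[
\Phi(z,x)=\phi(x)+\tau(z)+\Re xb(z)\qquad(z\in M,\ x\in V),
\]
where $\phi$ is a regular weight of slope $\xi$, and $\tau\colon M\to\R$,
$b\colon M\to V^*$ are continuous and subanalytic. It is \emph{affine} if
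$\phi=0$. For a chain $T\neq0$ in $M$, pick $z\in|T|$ and set
\[
\Phi_T(x)=\max_{|T|}\Phi(\cdot,x),\qquad\xi_T(x)=\xi(x)+b(z).
\]
For a smooth function or form $u$ on $V$ and a constant $\zeta\in V^*$, set
\[
|u|_m(x;\zeta)=\sum_{|\alpha|+|\beta|\le m}|(\partial-\zeta)^\alpha\bar\partial^\beta u(x)|.
\]
Note that $|u|_m(x;\zeta')\le C\langle\zeta-\zeta'\rangle^m|u|_m(x;\zeta)$.

\begin{definition}
Let $w$ be Lipschitz on $V\times V^*$, and $X\subset M$ open subanalytic.
We denote by $\cC^w_\Phi(X)$ the complex of cochains $c$ on $X$, with values
in smooth $(0,\bullet)$-forms on $V$, satisfying the following condition.
For every $m$, and every tame set of chains on which $\diam b(|T|)$ is
bounded, there is $C$ such that
\begin{equation}\label{eq:est}
|c(T)|_m(x;\xi_T(x))\le C\exp\bigl(\Phi_T(x)+w(x,\xi_T(x))\bigr)
\end{equation}
for all $T$ in this set and all $x\in V$. The differential is the sum of
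the coboundary and of $\bar\partial$.
\end{definition}

The condition is unchanged if $\xi_T$ is modified by a bounded amount. So
the choice of $z$ is irrelevant. When convenient, we may also replace $\xi$
by a mollification, whose derivatives of positive order are bounded.

We will often use two remarks.

\smallskip\noindent\emph{Slicing.}
Set $X_\mu=X\cap b^{-1}(Q_\mu)$. Since $T=\sum_\mu T|X_\mu$, it is enough to
define a cochain, and to check \eqref{eq:est}, on the chains $T|X_\mu$. For
these one can take $\xi_T=\xi+\mu$, and the constants must be uniform in
$\mu$. Hence, after filtering by the degree of $T$, we can argue separately
for each $\mu$, using linear operators on the values $c(T|X_\mu)$ with
uniform bounds.

\smallskip\noindent\emph{Homotopy.}
Let $\Phi'$ be a second family with the same $\phi$. Let $f\colon X'\to X$
be continuous subanalytic, with $b\circ f=b'$ and $\tau\circ f\le\tau'+C$.
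Then $c\mapsto c\circ f_*$ maps $\cC^w_\Phi(X)$ to $\cC^w_{\Phi'}(X')$. A
subanalytic homotopy $H$ through such maps gives the chain homotopy
$T\mapsto c(H_*([0,1]\times T))$.

\begin{proposition}\label{pro:sheaf}
\begin{itemize}
\item[(i)] $\cC^w_\Phi$ is a bounded complex of acyclic sheaves on $M_\sa$.
\item[(ii)] For the projection $f\colon M\times\R^k\to M$, the morphism
$f^{-1}\cC^w_\Phi\to\cC^w_{\Phi\circ f}$ is a quasi-isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $X=X_1\cup X_2$. Set $A_1=\{z\in X\colon\delta_{X_1}\ge\delta_{X_2}\}$
and $A_2=X\setminus A_1$. The closure of $A_i$ in $X$ lies in $X_i$. Cochains
$c_i$ on $X_i$ which agree on $X_1\cap X_2$ glue uniquely, to
$T\mapsto c_1(T|A_1)+c_2(T|A_2)$. A cochain $c$ on $X_1\cap X_2$ is the sum
of $T\mapsto c(T|A_2)$, defined on $X_1$, and $T\mapsto c(T|A_1)$, defined on
$X_2$. These operations preserve \eqref{eq:est}.

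(ii) We may assume $k=1$. A band $Y$ retracts along its fibers onto a
section, so that $\cC^w_\Phi(f(Y))\to\cC^w_{\Phi\circ f}(Y)$ is a homotopy
equivalence. By Lemma~\ref{lem:band}, bands form a basis of the site.
\end{proof}

A single weight $\phi$ is a family parametrized by a point. We write
$\cC^w_\phi$ for the corresponding complex of smooth forms, and we now
compare it with $\cA_p$.

Let $H_0$ be the convolution with the Bochner-Martinelli kernel, cut off
outside a neighborhood of the origin. Then
$S_0=1-\bar\partial H_0-H_0\bar\partial$ is a convolution with a
$C_0^\infty$ kernel. Set
\begin{equation}\label{eq:param}
H_\zeta=e^{x\zeta}H_0e^{-x\zeta},\qquad S_\zeta=e^{x\zeta}S_0e^{-x\zeta}.
\end{equation}
Let $W_p$ be the directed set of Lipschitz functions $v$ on $V\times V^*$
with $e^v\in L^p$.

\begin{lemma}\label{lem:ell}
Set $\rho(x)=\phi(x)+w(x,\xi(x))$. The inclusion
$\varinjlim_{v\in W_p}\cC_\phi^{w+v}\subset\cA_p(\rho)$ is a
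quasi-isomorphism. In particular, $\cC^w_\phi\simeq\cA_\infty(\rho)$.
\end{lemma}

\begin{proof}
The inclusion holds since $e^{v(x,\xi(x))}\le C\|e^{v(x,\cdot)}\|_{L^p}$.
Take $\beta\in C_0^\infty(V)$ equal to $1$ on $B_0$. Split the lattice into
classes $\Lambda_1,\dots,\Lambda_r$, in each of which the translates
$\beta_\nu$ have disjoint supports. Set
\[
H^i=\sum_{\nu\in\Lambda_i}\beta_\nu H_{\xi(\nu)},\qquad
S^i=1-\bar\partial H^i-H^i\bar\partial,\qquad S=S^1\cdots S^r.
\]
At bounded distance from $\nu$ one has
$\rho(x)=\rho(\nu)+\Re(x-\nu)\xi(\nu)+O(1)$. Hence $H^i$ and $S^i$ preserve
both complexes, and $S$ is homotopic to the identity on both.

The form $S^iu$ is smooth wherever $u$ is, and also on the cubes $B_\nu$
with $\nu\in\Lambda_i$. So $S$ is smoothing. These local estimates are
uniform after conjugation by $e^{x\xi(\nu)}$, and we get, for some $R$,
\[
|Su|_m(x;\xi(x))\le C_me^{\rho(x)}\int_{|x'-x|\le R}|u|e^{-\rho}.
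\]
For $0\neq u\in\cA_p(\rho)$, it follows that $Su\in\cC_\phi^{w+v}$, where
$v\in W_p$ is defined by
$e^{v(x,y)}=e^{-|y-\xi(x)|}\,\bigl(e^{-|\cdot|}*(|u|e^{-\rho})\bigr)(x)$.
\end{proof}

\section{Laplace transform for families of weights}\label{se:Lap}

We apply the previous definitions also to $V^*$, identifying its dual with
$V$ by the pairing $-xy$ and keeping the same function $w(x,y)$. Thus
$|\cdot|_m(y;x)$ is defined using $\partial_y+x$, and the Laplace kernel
from $V^*$ to $V$ is $e^{xy}dy$. With this convention the two spaces play
symmetric roles.

A family of weights $\Phi$ on $V$ gives the affine family on $V^*$
\[
\hPhi((z,x),y)=\Phi(z,x)-\Re xy,
\]
parametrized by $M\times V$.

\begin{theorem}\label{thm:fam}
There is an isomorphism $\cC^w_\Phi(X)\simeq\cC^w_{\hPhi}(X\times V)[n]$,
given by a chain of quasi-isomorphisms which commute with restriction in
$X$ and with increasing $w$.
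\end{theorem}

The slope of $\hPhi$ in the variable $x$ is
\[
\eta=\xi(x)+b(z)-y.
\]
The proof rests on the fact that only the region where $\eta$ is bounded
contributes to the cohomology, so that losses in terms of $\eta$ do no harm.
We consider three kinds of objects:
\begin{itemize}
\item[($\cP$)] cochains $c(S)$ on $X\times V$, with values in smooth
$(0,\bullet)$-forms on $V^*$;
\item[($\cQ$)] biadditive maps $c(T,T')$ on chains $T$ in $X$ and $T'$ in $V$,
with the same values; we then write $S=T\times T'$;
\item[($\cR$)] cochains $e^{-xy}u(T)$ on $X$, where $u(T)$ is a smooth form
in $dx,d\bar x,d\bar y$ on $V\times V^*$.
\end{itemize}
The differential is the sum of the coboundaries, of $\bar\partial_y$, and in
the last case of $d_x$. In the first two cases we require, for $(z,x)\in|S|$,
\[
|c(S)|_m(y;x)\le C\gamma(\eta)\exp\bigl(\hPhi_S(y)+w(x,\xi(x)+b(z))\bigr)
\]
on each tame set where the oscillations of both $b$ and $x$ on $|S|$ are
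bounded. In the last case we require
\[
|u(T)|_m\bigl((x,y);(\xi_T(x),0)\bigr)\le
C\gamma(\eta)\exp\bigl(\Phi_T(x)+w(x,\xi_T(x))\bigr)
\]
on the same sets as in \eqref{eq:est}. The index ``$\ex$'' means that
$\gamma(\eta)=e^{N|\eta|}$, where $N$ may depend on $m$ and on the tame set.
The index ``$\pol$'' means that $\gamma(\eta)=\langle\eta\rangle^N$, where $N$
depends only on the cochain. We have morphisms
\begin{equation}\label{eq:zigzag}
\cC^w_\Phi(X)[-n]\xrightarrow{\ \ell\ }\cR_\pol\subset\cR_\ex
\to\cQ_\ex\leftarrow\cP_\ex\supset\cC^w_{\hPhi}(X\times V).
\end{equation}
Here $\ell$ is the product with $e^{-xy}dx_1\wedge\dots\wedge dx_n$. The next
arrow is integration over $T'$, which respects the estimates by the bound
on masses. The last arrow is restriction to products. The last inclusion
holds because $w$ is Lipschitz. Theorem~\ref{thm:fam} follows from the
three lemmas below.

\begin{lemma}
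The morphism $\ell$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter by the degrees in $T$ and $d\bar x$, and slice. Take $\xi$ smooth,
and set $\zeta(x)=\xi(x)+\mu$ and $y'=y-\zeta(x)$. The change of variables
$(x,y)\mapsto(x,y')$ preserves the estimates, in which $\gamma$ becomes
$\langle y'\rangle^N$. The remaining differential on $u$ is
\[
\bar\partial_y+\sum_jdx_j\wedge\bigl((\partial_{x_j}-\zeta_j)-y'_j\bigr).
\]

We first compute the cohomology of $\bar\partial_y$. Fix $N$, and let
$f(y')$ be a closed form of positive degree, all of whose derivatives are
$O(\langle y'\rangle^N)$. By \cite[Theorem~4.4.2]{Ho90}, the equation
$\bar\partial g=f$ has a solution in $\langle y'\rangle^{N'}L^2$, with $N'$
depending only on $N$ and $n$. The minimal solution is linear and
continuous in $f$. Then $S_0g+H_0f$ is a solution, again linear and
continuous in $f$, all of whose derivatives are $O(\langle y'\rangle^{N'})$.
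This operator commutes with derivatives in the parameter $x$. Hence the
cohomology of $\bar\partial_y$ is concentrated in degree zero. By Liouville's
theorem, it consists of the polynomials $\sum u_\alpha(x)y'^\alpha$ of bounded
degree whose coefficients satisfy \eqref{eq:est}.

The operators $\partial_{x_j}-\zeta_j$ preserve this space and do not raise
the degree in $y'$. Filter by the degree in $y'$ minus the degree in $dx$.
This filtration is exhaustive and bounded below, and its graded complex is
the Koszul complex of $y'_1,\dots,y'_n$. The cohomology of the latter
consists of the forms $u_0(x)\,dx_1\wedge\dots\wedge dx_n$, which make up the
image of $\ell$.
\end{proof}

\begin{lemma}\label{lem:descent}
The inclusions $\cR_\pol\subset\cR_\ex$, $\cQ_\pol\subset\cQ_\ex$ and
$\cC^w_{\hPhi}(X\times V)\subset\cP_\ex$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
(i) Let $\varepsilon=1/(4L)$ and $0\le\theta\le\varepsilon$. For $\eta'$ at
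bounded distance from $\eta$, set
\[
f_\theta(x)=x-\theta\overline{\eta'},\qquad r=|f_\theta(x)-x|=\theta|\eta'|.
\]
By \eqref{eq:reg},
\begin{equation}\label{eq:gain}
\hPhi((z,f_\theta(x)),y)-\hPhi((z,x),y)\le C-\frac{\theta|\eta'|^2}2
\le C-\frac{r^2}{2\varepsilon}.
\end{equation}
Replacing $x$ by $f_\theta(x)$ changes the other ingredients of our
estimates, namely $\gamma(\eta)$, $e^w$ and $|\cdot|_m(y;x)$, by factors at
most $Ce^{Cr}$. The gain \eqref{eq:gain} absorbs these factors. For
$\theta=\varepsilon$, it also turns $e^{N|\eta|}$ into $Ce^{-c|\eta|^2}$, with $c>0$.

Filter by the degree in $d\bar y$, so that the partition of unity
$\chi_\nu(y)$ commutes with the differential $\mathsf d$. On the support of
$\chi_\nu$ we will choose $\eta'$ independent of $y$. Let $D$ be the sum over
$\nu$ of $\chi_\nu$ times the pull-back by $f_\varepsilon$. Let $h$ be the
similar sum of the homotopy operators of $(f_\theta)$, so that
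$D-1=\mathsf dh+h\mathsf d$. In each case, it is enough to check that $h$
preserves both complexes and that $D$ maps the larger to the smaller.

\smallskip\noindent(ii) For $\cP$, take $\xi$ subanalytic and
$\eta'=\xi(x)+b(z)-\nu$, and let $f_\theta$ act on $X\times V$ fixing $z$.
Then $hc(S)=\sum_\nu\chi_\nu\,c(f_*([0,\varepsilon]\times S))$. Let $S$ range in a
tame set on which the oscillation of $x$ is bounded. Cut
$f_*([0,\varepsilon]\times S)$ along the unit cubes of $V$. All the pieces, for all
$S$ and $\nu$, form a tame set. By \eqref{eq:gain}, a piece at distance $r$
from the projection of $|S|$ contributes at most $Ce^{Cr-r^2/2\varepsilon}$ times the
bound required for $S$. This is summable over the cubes, so $h$ preserves
both complexes.

To estimate $Dc(S)$ for $c\in\cP_\ex$, cut $S$ into the pieces
$S|(X_\mu\times V)$. On their images by $f_\varepsilon$ both $b$ and $x$ have bounded
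oscillation. By (i), the piece of index $\mu$ contributes at most
\[
Ce^{-c|\xi(x)+\mu-\nu|^2}\exp\bigl(\hPhi_S(y)+w(x,y)\bigr),
\]
where $x$ is a fixed point of the projection of $|S|$. Summing over $\mu$
gives $Dc\in\cC^w_{\hPhi}(X\times V)$.

\smallskip\noindent(iii) For $\cQ$, filter also by the degree of $T$, slice,
and take $\eta'=\xi(x)+\mu-\nu$. Then $f_\theta$ acts on $T'$ only, and the
estimates are those of (ii).

\smallskip\noindent(iv) For $\cR$, proceed as in (iii) with $\xi$ smooth. The
derivatives of $f_\theta$ of positive order are bounded. Fix $x_0$, and set
$\zeta_0=\xi(x_0)+\mu$, $\zeta_1=\xi(f_\theta(x_0))+\mu$. Writing
$f_\theta^*(e^{-xy}u)=e^{-xy}u'$, we have
\[
e^{-x\zeta_0}u'=e^\sigma f_\theta^*(e^{-x\zeta_1}u),\qquad
\sigma=(x-f_\theta(x))(y-\zeta_1)+x(\zeta_1-\zeta_0).
\]
The derivatives of $\sigma$ of positive order at $(x_0,y)$ are $O(1+r)$. So
taking $m$ derivatives costs a factor $C(1+r)^m$, which is absorbed by
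\eqref{eq:gain}. The operator $h$ involves one contraction with
$\overline{\eta'}$. It thus raises $N$ by at most one, whatever $m$ is, and $D$
maps $\cR_\ex$ to $\cR_\pol$ with $N=0$.
\end{proof}

\begin{lemma}\label{lem:Weil}
The morphisms $\cR_\ex\to\cQ_\ex\leftarrow\cP_\ex$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
For each of the three complexes, form the alternating \v Cech complex of the
covering $(B_i)$ of $V$, with estimates uniform over the intersections
$B_I$. It has finite length. It is a resolution: a contraction is
\[
(hc)_I(S)=\sum_ic_{iI}\bigl(S|(X\times Q_i)\bigr)
\]
for $\cP$ and $\cQ$, and $(hc)_I=\sum_i\chi_ic_{iI}$ for $\cR$.

Contract each nonempty $B_I$ linearly to a point $a_I$. Moving $x$ within
$B_I$ changes $\hPhi$ by $O(1+|\eta|)$, and passing from derivatives of $u$
to $x$-derivatives of $e^{-xy}u$, or back, costs powers of $\langle\eta\rangle$.
So the corresponding homotopy operators respect the ``$\ex$'' estimates,
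uniformly in $I$. On $B_I$, they show that each of the three complexes is
homotopy equivalent to the complex of cochains on $X\times\{a_I\}$, embedded
by pull-back. The two morphisms commute with these embeddings.
\end{proof}

\section{Tempered growth}\label{se:temp}

Here we let the order $w_N$ tend to infinity. The main point is that the
bounds \eqref{eq:est}, in which $\partial X$ does not appear, account in the
limit for all of the polynomial growth at $\partial X$.

\medskip

Let $\Omega_\Phi(X)$ be the complex of smooth forms in $dz,d\bar x$ on
$X\times V$, each derivative of which is bounded by $ge^\Phi$ for some
continuous subanalytic $g$ on $X\times V$. Let $\cG_\Phi(X)$ be the complex of
cochains such that, for each $m$ and each tame set,
\[
|c(T)|_m(x;0)\le\max_{|T|}g(\cdot,x)\,e^{\Phi_T(x)}
\]
for some such $g$. By slicing, $\cC_\Phi^{w_N}\subset\cG_\Phi$. Let $\cG'(X)$ be
defined as $\cG_{\hPhi}(X\times V)$, but with biadditive maps $c(T,T')$.

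\begin{lemma}\label{lem:dR}
Integration gives quasi-isomorphisms $\Omega_\Phi(X)\to\cG_\Phi(X)$ and
$\Omega_{\hPhi}(X\times V)\to\cG'(X)$.
\end{lemma}

\begin{proof}
Consider the first morphism, and fix the degree in $d\bar x$. The maps
$c\mapsto(\chi_\nu(x)c)_\nu$ and $(c_\nu)\mapsto\sum c_\nu$ make it a retract
of the analogous morphism for collections $(c_\nu)$, where $c_\nu$ is
supported in $x\in\overline{B_\nu}$ and the estimates are uniform in $\nu$.

For each $\nu$, take a Whitney partition of $X$ into half-open dyadic cubes
of side comparable to $(\delta_X/\langle\nu\rangle)^a$. Enlarge them slightly
to open cubes of bounded overlap. If $a$ is large, \L ojasiewicz's inequality
for $\tau$ and $b$ shows that $\Phi(\cdot,x)$ has bounded oscillation on each
cube, for $x\in B_\nu$. Now repeat the proof of Lemma~\ref{lem:Weil} with
this covering. The number of cubes meeting a chain, and the derivatives of
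the Whitney partition of unity, are bounded by powers of
$\max\langle\nu\rangle/\delta_X$, as is allowed. The same proof applies to
$\cG'$, since cubes in $X\times V$ are products.
\end{proof}

Let $P$ be a real coordinate space and $\Lambda\subset P$ a translate of the
integer lattice. Let $E$ be a Fr\'echet space, $Y\subset P\times\R^k$ an open
subanalytic set, and $h\colon Y\to\R$ continuous subanalytic. Denote by
$\cT(Y,h)$ the complex of collections $(c_s)_{s\in\Lambda}$ of $E$-valued
cochains on the fibers $Y_s$ such that, for each seminorm and each tame set,
\[
\|c_s(T)\|\le\max_{|T|}g(s,\cdot)\,\exp\max_{|T|}h(s,\cdot)
\]
for some continuous subanalytic $g$ on $Y$. Denote by $\cB(Y,h)$ the
subcomplex where one can take $g=C\langle s\rangle^N$, with $N$ independent of
the tame set.

\begin{lemma}\label{lem:generic}
For almost every translate $\Lambda$, the inclusion $\cB(Y,h)\subset\cT(Y,h)$
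is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both complexes have short exact Mayer-Vietoris sequences in $Y$, by the
proof of Proposition~\ref{pro:sheaf}; for $\cT$, extend $g$ from closed
subsets by Tietze's theorem. Both are functorial and homotopy invariant for
continuous subanalytic maps over $P$ which raise $h$ by a bounded amount.

Replacing $Y$ by $\{(s,t,z)\colon t>h(s,z)\}$, we may assume that
$Y\subset P\times\R\times\R^k$ and $h=t$. If $k>0$, Lemma~\ref{lem:band} and
Mayer-Vietoris reduce us to finitely many bands in the last coordinate, and
each band can be replaced by its projection. So we may assume $k=0$.

There is a closed nowhere dense subanalytic set $\Sigma\subset P$ such that,
over each component $W$ of its complement, $Y$ is a finite disjoint union of
bands $\{\alpha(s)<t<\beta(s)\}$ with $\alpha,\beta$ continuous or infinite.
The $\varepsilon$-neighborhood of $\Sigma$ has volume $O(\varepsilon)$ in each unit cube.
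By Borel-Cantelli, for almost every $\Lambda$ there is $c>0$ with
\[
\dist(s,\Sigma)\ge c\langle s\rangle^{-\dim P-1}\qquad(s\in\Lambda).
\]
Then $\delta_W^{-1}$ has polynomial growth on $\Lambda\cap W$, and we may treat
the bands one at a time.

If $\alpha$ is finite, retract onto a section lying below $\alpha+1$. Both
complexes become the space of sequences $(e_s)_{s\in\Lambda\cap W}$ in $E$ for
which each seminorm of $e^{-\alpha(s)}e_s$ has polynomial growth.

If $\alpha=-\infty$, both complexes are contracted by
\begin{equation}\label{eq:tele}
T\mapsto\pm\sum_{j\ge0}c\bigl(H_*([j,j+1]\times T)\bigr),
\qquad H(\theta,t)=t-\theta.
\end{equation}
Indeed, these chains form a tame set when $T$ ranges in one. The $j$-th term
gains a factor $e^{-j}$ and loses at most a power of $\langle j\rangle$.
\end{proof}

Write $\iota\colon\cC_\Phi^{w_N}\to\cG_\Phi\simeq\Omega_\Phi$ for the resulting
morphism in $D^b(M_\sa)$.

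\begin{proposition}\label{pro:limit}
\begin{itemize}
\item[(i)] If $\Phi$ is affine, then $\iota$ induces
$\varinjlim_N\cC_\Phi^{w_N}\simeq\Omega_\Phi$.
\item[(ii)] For any $\Phi$, the morphisms $\iota$ intertwine the isomorphism of
Theorem~\ref{thm:fam} with the product by $e^{-xy}dx$, from $\Omega_\Phi(X)$ to
$\Omega_{\hPhi}(X\times V)[n]$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Define $\cC^\flat$ by \eqref{eq:est} with $w=w_N$, where $N$ may depend on
$m$ but not on the tame set. Filter by the degree of $T$ and slice. The
operators $H_\mu$ of \eqref{eq:param} preserve $\cC^\flat$ and each
$\cC_\Phi^{w_N}$. The operators $S_\mu$ map $\cC^\flat$ to
$\varinjlim\cC_\Phi^{w_N}$, since they only use the estimate for $m=0$. Hence
$\varinjlim\cC_\Phi^{w_N}\simeq\cC^\flat$.

It remains to treat $\cC^\flat(X)\subset\cG_\Phi(X)$, in a fixed degree in
$d\bar x$. Let $s=(\nu,\mu)$ range over a translate $\Lambda$ of the lattice of
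$P=V\times V^*$. Pass to collections $(c_\nu)$ as in Lemma~\ref{lem:dR}.
Resolve both sides by the \v Cech complex of the covering of $X$ by the sets
$b^{-1}(B_\mu)$, which is exact by slicing. For $x\in B_\nu$ and $b(z)\in B_\mu$,
\[
\Phi(z,x)=\Phi(z,\nu)+\Re(x-\nu)\mu+O(1).
\]
Write the values of the cochains as $e^{(x-\nu)\mu}\tilde c(x-\nu)$, with
$\tilde c$ in the space $E$ of smooth forms supported by $\overline{B_0}$. Up to
translation there are finitely many intersections $B\subset B_0$ of the cubes
$B_\mu$. So each term of the resolution is a finite sum of inclusions
$\cB(Y,h)\subset\cT(Y,h)$, with
\[
Y=\{(\nu,\mu,z)\in P\times X\colon b(z)-\mu\in B\},\qquad h=\Phi(z,\nu).
\]
Choose $\Lambda$ so that Lemma~\ref{lem:generic} applies to all of them.

(ii) For $w=w_N$, both ends of \eqref{eq:zigzag} map to $\cQ_\pol$. By
Lemma~\ref{lem:descent}, the isomorphism is thus given by
\[
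\cC^w_\Phi(X)[-n]\to\cQ_\pol\leftarrow\cC^w_{\hPhi}(X\times V).
\]
This diagram is contained in the diagram
\[
\cG_\Phi(X)[-n]\to\cG'(X)\leftarrow\cG_{\hPhi}(X\times V)
\]
defined by the same formulas. The claim follows from Lemma~\ref{lem:dR} and
Fubini's theorem.
\end{proof}

We shall also need the tempered Poincar\'e lemma with parameters.

\begin{lemma}\label{lem:Poin}
For $f\colon M\times\R^k\to M$, the relative de Rham complex of tempered smooth
functions is a resolution of $f^{-1}\cC^{\infty,t}_M$.
\end{lemma}

\begin{proof}
We may assume $k=1$ and work on a band $Y$, with a continuous subanalytic
section $\gamma$. A Whitney partition of unity gives a tempered smooth
function $\gamma'$ with $|\gamma'-\gamma|\le\frac12\delta_Y(z,\gamma(z))$.
Restriction to the graph of $\gamma'$, and integration along the fibers starting
from it, preserve the existence of continuous subanalytic majorants for all
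derivatives.
\end{proof}

\section{Filtered Laplace transform}\label{se:main}

We can now define the complexes $\cO^{\le w}$ and prove Theorem~\ref{thm:main}.

\medskip

Consider the affine families on $V$ and on $V^*$
\[
\Theta((y,t),x)=t+\Re xy,\qquad\Theta'((x,t),y)=t-\Re xy,
\]
parametrized by $\tV^*$ and by $\tV$, respectively.

\begin{definition}
We set
\[
\cO_V^{\le w}=p_*\cC^w_{\Theta\circ q}[2n],\qquad
\cO_{V^*}^{\le w}=q_*\cC^w_{\Theta'\circ p}[2n].
\]
\end{definition}

In other words, sections of $\cO_V^{\le w}$ on $U\subset\tV$ are cochains on the
space of affine functions $x\mapsto t+\Re(x-a)y$, with $(a,t)\in U$ and
$y\in V^*$. Their values are forms on $V$ bounded in terms of these functions.

Set $\sF=Rp_*q^{-1}$. The map $q$ is a projection, up to a polynomial change of
coordinates. So Proposition~\ref{pro:sheaf} and \eqref{eq:adj} give
\begin{equation}\label{eq:F}
\cO_V^{\le w}\simeq\sF\cC^w_\Theta[2n],\qquad
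\RHom(K,\sF\mathcal S)\simeq\RHom(K^\wedge[2n],\mathcal S).
\end{equation}
Identifying $J$ with $\tV\times V^*$ and with $\tV^*\times V$, one has
$\widehat{\Theta'}=\Theta\circ q$ and $\widehat\Theta=\Theta'\circ p$. So
Theorem~\ref{thm:fam} gives isomorphisms in the derived categories of
subanalytic sheaves
\[
\alpha\colon\cC^w_{\Theta'}[n]\isoto\cO_V^{\le w},\qquad
\alpha'\colon\cC^w_\Theta[n]\isoto\cO_{V^*}^{\le w}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
We have the isomorphism
\[
\sF(\alpha')\colon\cO_V^{\le w}\simeq\sF\cC^w_\Theta[2n]\isoto\sF\cO_{V^*}^{\le w}[n].
\]
Apply $\RHom(K,\cdot)$ and use \eqref{eq:F}.
\end{proof}

Formula \eqref{eq:tele} contracts $\cC^w_{\Theta'}(W\times\R)$, for any open
subanalytic $W\subset V$. Hence
\begin{equation}\label{eq:const}
\RHom(\pi^{-1}F,\cO_V^{\le w})=0
\end{equation}
for every constructible $F$, and likewise on $V^*$. In particular, we may
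replace $\C_{\{t>f\}}$ by $\C_{\{t\le f\}}[-1]$ in the first argument.

Theorem~\ref{thm:main}~(ii) follows from Lemma~\ref{lem:ell} and the case
$M=0$ of the next statement.

\begin{proposition}\label{pro:gen}
Let $\Phi$ be a family of weights on $V$, and $X\subset M$ open subanalytic.
Set $Y=\{(z,x,t)\colon z\in X,\ t>\Phi(z,x)\}$, and let
$\pr\colon M\times\tV\to\tV$ be the projection. Then
\[
\cC^w_\Phi(X)\simeq\RHom(R\pr_!\C_Y[\dim M],\cO_V^{\le w}).
\]
\end{proposition}

\begin{proof}
The projection $Y\to X\times V$ and its section $t=\Phi+1$ are inverse homotopy
equivalences of the kind allowed in Section~\ref{se:exact}. Therefore
\begin{align*}
\cC^w_\Phi(X)&\simeq\cC^w_{\hPhi}(X\times V)[n]\simeq\cC^w_{\Theta'\circ\pr}(Y)[n]\\
&\simeq\RHom(R\pr_!\C_Y[\dim M],\cC^w_{\Theta'}[n]),
\end{align*}
by Theorem~\ref{thm:fam}, Proposition~\ref{pro:sheaf} and \eqref{eq:adj}.
It remains to apply $\alpha$.
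\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
We pass to the limit over the orders $w_N$, and omit shifts from the names of
morphisms. By Proposition~\ref{pro:limit}~(i), $\cC^w_\Theta$ and
$\cC^w_{\Theta'}$ become $\Omega_\Theta$ and $\Omega_{\Theta'}$.

By Lemma~\ref{lem:Poin}, $q^{-1}\cO^{\mathsf T}_{V^*}$ is resolved by the complex
of forms in $dx,d\bar x,d\bar y,dt$ on $J$ with coefficients in
$e^{t-\Re xy}\cC^{\infty,t}_J$. These sheaves are acyclic, and their direct image
by $p$ is $\Omega_{\Theta'}$. Thus $\Omega_{\Theta'}\simeq\sF\cO^{\mathsf T}_{V^*}$.
The products with $e^{-xy}dx$ and with $e^{xy}dy$ define morphisms
\[
\ell\colon\cO^{\mathsf T}_V\to\Omega_{\Theta'}[n]\simeq\sF\cO^{\mathsf T}_{V^*}[n],
\qquad\ell'\colon\cO^{\mathsf T}_{V^*}\to\Omega_\Theta[n].
\]
By Proposition~\ref{pro:limit}~(ii), $\alpha$ also becomes the product with
$e^{xy}dy$. Since our identifications are pull-backs by $q$, this means that
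$\alpha=\sF(\ell')$.

Let $Z$ be the cone of $\ell'$. As $\alpha$ is an isomorphism, $\sF Z=0$. So
$\RHom(K^\wedge,Z)=0$ for all constructible $K$. Moreover
$\RHom(\pi^{-1}G,Z)=0$ for all constructible $G$. Indeed, this holds for
$\Omega_\Theta$ by \eqref{eq:const}, and for $\cO^{\mathsf T}_{V^*}$ by integrating
in $t$ from $-\infty$.

We now use Tamarkin's inversion formula: for $K'$ constructible on $\tV^*$,
there is a morphism $(Rp_!q^{-1}K')^\wedge[2n]\to K'$ whose cone has the form
$\pi^{-1}G$. (The fiber of $J\times_{\tV}J$ over $((y,t),(y',t'))$ is $V$ on
the diagonal, is empty elsewhere on $\{y=y'\}$, and is a real affine hyperplane
for $y\ne y'$ and all $t,t'$.) It follows that $Z=0$. So $\ell'$ is an
isomorphism, and by symmetry so is $\ell$.

The required identifications are
\[
\kappa=\alpha\circ\ell\colon\cO^{\mathsf T}_V\isoto\varinjlim\cO_V^{\le w_N},\qquad
\kappa'=\alpha'\circ\ell'\colon\cO^{\mathsf T}_{V^*}\isoto\varinjlim\cO_{V^*}^{\le w_N}.
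\]
Explicitly, $\kappa$ sends $u(a)$ to the integrand $e^{(x-a)y}u(a)\,da\,dy$ of the
Fourier inversion formula. One has
\[
\sF(\alpha')\circ\kappa=\sF(\alpha')\circ\sF(\ell')\circ\ell=\sF(\kappa')\circ\ell,
\]
so that the isomorphism in (i) becomes $\ell$.

Finally, by Proposition~\ref{pro:limit}~(ii), the isomorphism in (ii) becomes
the product with $e^{-xy}dx$, followed by the pull-back to $\{t>\phi\}$ and by
$\alpha$. The first two operations commute. So it corresponds under $\kappa$ to the
pull-back of $\phi$-tempered forms to $\{t>\phi\}$, which is the isomorphism
of~\cite[\S7]{DA14}.
\end{proof}

\section{Exact Paley-Wiener theorems}\label{se:PW}

We return here to sheaves on $V$, and then to classical function spaces.

\medskip

For $f\colon V\to\R$ continuous subanalytic, set
\[
\cO_V^{f,\le w}=R\pi_*R\mathcal Hom(\C_{\{t>f\}},\cO_V^{\le w}).
\]
By \cite[\S7]{DA14}, the same formula with $\cO^{\mathsf T}_V$ gives $\cO_V^{t,f}$.
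Theorem~\ref{thm:main} and \eqref{eq:const} thus yield the exact form of
D'Agnolo's theorem.

\begin{corollary}\label{cor:DA}
Assume \eqref{eq:hyp}, with $F,G$ constructible and $g$ continuous
subanalytic. For every Lipschitz $w$,
\[
\RHom(F,\cO_V^{0,\le w})\simeq\RHom(G[n],\cO_{V^*}^{g,\le w}).
\]
The limit over the orders $w_N$ is \eqref{eq:DA}.
\end{corollary}

Here are two examples.

\smallskip\noindent(i) Let $A\subset V$ be nonempty, compact, convex and
subanalytic, and set $h_A(y)=\max_{x\in A}\Re xy$. Then \eqref{eq:hyp} holds for
$F=\C_A$, $G=\C_{V^*}$ and $g(y)=h_A(-y)$, which is regular of slope $0$. Hence
\[
H^n_A(V;\cO_V^{0,\le w})\simeq
\{u\in\cO(V^*)\colon|u(y)|\le Ce^{h_A(-y)+w(0,y)}\text{ for some }C\}.
\]
For $w=w_N$, this is the Paley-Wiener space with the fixed exponent $N$.

\smallskip\noindent(ii) Apply Proposition~\ref{pro:gen} to $X=\R^n$ and
$\Phi(z,x)=z\cdot\Im x$. Using \eqref{eq:const}, we get
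$\cC^w_\Phi(X)\simeq R\Gamma_{\R^n}(V;\cO_V^{0,\le w})$. Multiplication by
$e^{-x^2/2}$ identifies this complex with $\cC^{w'}_{\Phi'}(X)$, where
$\Phi'=\Phi-\Re x^2/2$ and $w'(x,y)=w(x,y+x)$. Moreover,
\[
(\C_{\{x\in\R^n,\ t\le-x^2/2\}})^\wedge\simeq\C_{\{t\le|\Re y|^2/2\}}.
\]
So Proposition~\ref{pro:gen} and Theorem~\ref{thm:main} give
\[
R\Gamma_{\R^n}(V;\cO_V^{0,\le w})[n]\simeq
\cA_\infty\bigl(|\Re y|^2/2+w(-\Re y,i\Im y)\bigr).
\]
For $w=w_N$, the degree zero cohomology of the right hand side is the Bargmann
model of a weighted modulation space $M^\infty$ (see~\cite{Gr01}). These spaces
form a standard filtration of $\mathcal S'(\R^n)$. The limit over $w\in W_2$ is the
Bargmann model of $L^2(\R^n)$.

\begin{proof}[Proof of Corollary~\ref{cor:Leg}]
By Hadamard's theorem, $\xi$ is a bi-Lipschitz diffeomorphism. So $\phi$ and
$\psi$ are regular, of slopes $\xi$ and $\xi^{-1}$. We claim that
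\begin{equation}\label{eq:Morse}
(\C_{\{t\le\phi\}})^\wedge\simeq\C_{\{t\le\psi\}}[d-2n].
\end{equation}
Set $\Psi(x,y)=\phi(x)-\Re xy$. The left hand side is the proper direct image to
$\tV^*$ of the constant sheaf on $Z=\{(x,y,t)\colon\Psi(x,y)\ge t\}$.

The function $\Psi(\cdot,y)$ has a single critical point $\xi^{-1}(y)$, of index
$d$ and value $\psi(y)$. The norm of its gradient is comparable to the distance
to that point. So a descending gradient trajectory either converges to the
critical point or has $\Psi\to-\infty$. The pairs $(x,y)$ of the first kind form a
closed set $W$. By the stable manifold theorem, $W\to V^*$ is a submersion with
fibers $\R^{2n-d}$. The closed subset
$Z_0=\{(x,y)\in W,\ t\le\psi(y)\}$ of $Z$ therefore contributes the right hand side
of \eqref{eq:Morse}. The flow identifies each fiber of $Z\setminus Z_0$ with the
product of $[0,+\infty)$ and the regular part of the level set
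$\{\Psi(\cdot,y)=t\}$. Such a fiber has no cohomology with compact support, and
the claim follows.

Take $w(x,y)=v(x)$. By \eqref{eq:Morse}, \eqref{eq:const},
Theorem~\ref{thm:main}~(i) and Proposition~\ref{pro:gen},
\[
H^k\cC_\phi^{w+v'}\simeq H^{k+n-d}\cC_\psi^{w+v'},
\]
functorially in $v'\in W_p$. Pass to the limit using Lemma~\ref{lem:ell}.
\end{proof}

\appendix

\section{Sharpness of the hypotheses}\label{se:sharp}

We show here that Theorem~\ref{thm:main}~(i) and (ii) cannot both be extended
to superlinear orders, or to superquadratic weights.

\medskip

For a concave weight $\phi$ with $\phi(x)/|x|\to-\infty$, one has
$(\C_{\{t\le\phi\}})^\wedge\simeq\C_{\{t\le\psi\}}$, where
$\psi(y)=\max_x(\phi(x)-\Re xy)$. The Laplace transform then goes from $H^n$ to
$H^0$, and is the integral $\widehat u(y)=\int_Vu(x)e^{-xy}d\lambda(x)$ against
Lebesgue measure.

\begin{proposition}\label{pro:sharp}
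Let $1<a<2$ and $1/a+1/a'=1$. In each of the following cases, there is
$u\in e^\rho L^\infty$ such that $\widehat u$ is not $O(e^\sigma)$:
\begin{itemize}
\item[(i)] $\rho=-|x|^2/2+|x|^a$ and $\sigma=|y|^2/2+|y|^a$;
\item[(ii)] $\rho=-|x|^a/a$ and $\sigma=|y|^{a'}/a'$.
\end{itemize}
\end{proposition}

In (i) the weights are regular and the order is $w=|x|^a$. In (ii) the order is
$w=0$, and the weight $\sigma$ is not regular.

\begin{proof}
By Banach-Steinhaus, it is enough to show that
\[
I(y)=\int_V\exp\bigl(\rho(x)-\Re xy-\sigma(y)\bigr)\,d\lambda(x)
\]
is unbounded.

(i) The exponent equals $|x|^a-|y|^a-|x+\bar y|^2/2$. On the unit ball centered
at $-(1+a|y|^{a-2})\bar y$, the convexity of $r\mapsto r^a$ shows that it is at
least $a^2|y|^{2a-2}/2-O(|y|^{a-1})$. This tends to infinity with $|y|$.

(ii) The exponent attains its maximum $0$ at a point $x_y$, which tends to
infinity with $y$. Its Hessian is $O(|x|^{a-2})$. So it stays bounded below on the
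ball of center $x_y$ and radius $|x_y|^{1-a/2}$, whose volume tends to infinity.
\end{proof}

\end{document}
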